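\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,dsfont}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\adj}{\mathsf{a}}
\newcommand{\ind}{\mathds{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The contact process on dynamic regular graphs:\\
a short proof of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on a random $d$-regular graph whose edges
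switch at rate~$\vv$. Schapira and Valesin, completing work of Baptista da
Silva, Oliveira and Valesin, showed that its extinction time passes from
logarithmic to exponential at the critical value of the herds process, and
that this value is strictly decreasing in~$\vv$. We give a short,
self-contained proof of all these statements. For the subcritical phase, we
lift the infection to the universal cover of the graph and use the cheapest
lift as a Lyapunov function. The argument needs only first moments, and it
gives an explicit tail bound that holds for every number of vertices and
every initial graph.
\end{abstract}

\section{Introduction}

This paper revisits the main theorem of Schapira and Valesin~\cite{SV23},
which establishes the phase transition of the contact process on a random
regular graph with edge switching. That work proves the subcritical half of
the theorem and takes the supercritical half from~\cite{dSOV21}. Here we prove
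both halves by shorter arguments, and we assume no result from either paper.
The main observation is that, in a suitable first-moment sense, the herds
process dominates the process on the finite graph exactly, however many cycles
the graph has.

\subsection{Contact process on static regular graphs}

In the \textbf{contact process} with rate $\lambda>0$, each infected vertex
recovers at rate~$1$ and transmits the infection along each of its edges at
rate~$\lambda$. Fix $d\ge3$, and let $\lambda_c(\T^d)$ be the supremum of the
rates for which a single infection on the $d$-regular tree $\T^d$ dies out
almost surely. On a static random $d$-regular graph with $n$ vertices, all
initially infected, the infection lasts for a time logarithmic in $n$ if
$\lambda<\lambda_c(\T^d)$, and exponential in $n$ if
$\lambda>\lambda_c(\T^d)$~\cite{LS17,MV16}.

\subsection{Contact process on the switching graph}

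Take $n$ vertices with $d$ half-edges each, where $N:=nd$ is even. A
\textbf{graph} is a perfect matching of the $N$ half-edges, so loops and
parallel edges are allowed. A \textbf{switch}~\cite{CDG07} takes two distinct
edges and pairs their four half-edges in one of the two other ways. Given
$\vv>0$, let $(G_t)$ be the Markov chain in which each possible switch occurs
at rate $\vv/N$. A given edge is then removed at rate
\begin{equation}\label{eq_edge_rate}
2\,(N/2-1)\cdot \vv/N<\vv .
\end{equation}
Unless stated otherwise, $G_0$ is uniformly distributed. Let $\xi_t$ be the
infected set of the contact process on $(G_t)$: each vertex has a recovery
clock of rate~$1$, and each half-edge has a clock of rate~$\lambda$ for
transmission to the vertex of its current partner. All vertices are infected
at time~$0$, and $\tau:=\inf\{t:\xi_t=\varnothing\}$ is the
\textbf{extinction time}.

\subsection{Main results}

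Let $\bar\lambda(\vv)$ be the critical value of the herds process, defined in
Section~\ref{s_herds}. The first two theorems below are Theorems~1.2 and~1.3
of~\cite{SV23}.

\begin{theorem}\label{thm_main}
For every $\vv>0$ we have $0<\bar\lambda(\vv)<\lambda_c(\T^d)$, and:
\begin{itemize}
\item[(i)] if $\lambda>\bar\lambda(\vv)$, then
$\P(\tau>\ee^{cn})\xrightarrow{n\to\infty}1$ for some $c>0$;
\item[(ii)] if $\lambda<\bar\lambda(\vv)$, then
$\P(\tau>C\log n)\xrightarrow{n\to\infty}0$ for some $C>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm_mono}
The function $\bar\lambda$ is strictly decreasing on $[0,\infty)$.
\end{theorem}

We obtain part (ii) in the following stronger form. Put
$\kappa(\vv):=\ee^{-2d-2}(1-\ee^{-\vv})^d$.

\begin{theorem}\label{thm_tail}
Let $\vv>0$ and $\lambda<\bar\lambda(\vv)$. For every $n$, every initial graph
$G_0$ and every $t\ge0$,
\[
\P(\tau>t)\le n\exp\big\{-\kappa(\vv)\,(\bar\lambda(\vv)-\lambda)\,t\big\}.
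\]
\end{theorem}

\subsection{Methods of proof and organization of the paper}

On a static graph, Mourrat and Valesin~\cite{MV16} prove fast extinction by
lifting the infection to the universal cover. On the switching graph there is
an obstacle: a switch cuts all the lifts of two edges at once, whereas the
herds process cuts edges one at a time. We overcome it by showing that several
simultaneous cuts raise the expected progeny of a herd by at most the sum of
what they would achieve separately. The reason is that deleting $j$ edges from
a tree leaves $j+1$ pieces.

In Section~\ref{s_herds} we label the particles of the herds process by their
ancestors. In Section~\ref{s_weight} we weigh each herd by its discounted
expected progeny and read the inequality for cuts off the labels. Perturbing
the parameters in the linear equation satisfied by this weight gives a
negative drift below $\bar\lambda(\vv)$, and also Theorem~\ref{thm_mono}. In
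Section~\ref{ss_sub} we transfer the drift to the finite graph by minimizing
the weight over all lifts. These steps replace the growth index, the
derivative formulas, the higher moment bounds and the three-stage coupling
of~\cite{SV23}.

Section~\ref{ss_super} proves part~(i), which~\cite{SV23} quotes
from~\cite{dSOV21}; a reader content to do the same may skip it. The proof
works in time windows of fixed length, and does without the truncated herds
process and the Perron--Frobenius analysis of~\cite{dSOV21}.

\subsection{Related works}

The herds process, part~(i) and the inequality
$\bar\lambda(\vv)<\lambda_c(\T^d)$ are due to~\cite{dSOV21}. Two devices are
borrowed from~\cite{SV23} and proved again here: isolating a particle to embed
a branching process (Lemma~\ref{lem_isolate} and Corollary~\ref{cor_bounded}),
and revealing edges only when the infection uses them
(Lemma~\ref{lem_uniform}). Our labels are a form of Harris's additive
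coupling~\cite{Har78}; they refine the subadditivity that~\cite{SV23} obtains
from a multi-type process. Building an almost harmonic function from
discounted expectations and then changing a parameter is an idea from Swart's
work on sharpness for the static contact process~\cite{Swa09,Swa18}. The
correction term in Section~\ref{ss_mono} is in the spirit of Pemantle's test
functions on trees~\cite{Pem92}. Besides the universal cover, we take
from~\cite{MV16} the scheme of regenerating $\varepsilon n$ infections in
successive rounds.

\section{Preliminaries on the herds process}\label{s_herds}

\subsection{Definition and construction}

A \textbf{herd} is a finite non-empty set $A\subseteq\T^d$, whose elements are
called \textbf{particles}. For an edge $e$, let $A_{e,1}$ and $A_{e,2}$ be the
intersections of $A$ with the two components of $\T^d\setminus e$. The edge is
\textbf{active} for $A$ if both are non-empty, that is, if it belongs to the
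smallest subtree containing~$A$.

\begin{definition}
The \textbf{herds process} $(\Xi_t)$ with parameters $\lambda>0$ and
$\vv\ge0$ is a finite family of herds, which evolve independently, each in its
own copy of $\T^d$. A herd $A$ is subject to the following clocks:
\begin{itemize}
\item a \textbf{death} at each vertex $x$, at rate $1$, replaces $A$ by
$A\setminus\{x\}$;
\item an \textbf{arrow} from each vertex $x$ to each neighbor $y$, at rate
$\lambda$, replaces $A$ by $A\cup\{y\}$ if $x\in A$;
\item a \textbf{split} at each edge $e$, at rate $\vv$, replaces $A$ by the
two herds $A_{e,1}$ and $A_{e,2}$.
\end{itemize}
Empty sets are discarded, so a split at an inactive edge has no effect.
\end{definition}

Let $X_t$ be the total number of particles. The process does not explode,
since births are dominated by a Yule process and only finitely many jumps can
occur between two births. We write $\E_A$ when the process starts from the
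single herd $A$, and $\E$ when it starts from one particle, whose position is
irrelevant by symmetry. We say that the process \textbf{dies out} if, started
from one particle, it almost surely reaches $X_t=0$. The critical value
$\bar\lambda(\vv)$ is the supremum of the $\lambda$ for which it dies out.
Note that $\bar\lambda(0)=\lambda_c(\T^d)$.

Let $\adj(A)$ be the number of edges with both ends in $A$. As $\T^d$ is a
tree, $\adj(A)\le|A|$, and so
\begin{equation}\label{eq_boundary}
|A|\le|\{(x,y):x\in A,\ y\notin A,\ x\sim y\}|=d|A|-2\adj(A)\le d|A|.
\end{equation}
Thus $X_t$ decreases by one at rate $X_t$, and increases by one at a rate
between $\lambda X_t$ and $d\lambda X_t$. Comparison with biased random walks
gives
\begin{equation}\label{eq_apriori}
1/d\le\bar\lambda(\vv)\le1\qquad\text{for all }\vv\ge0 .
\end{equation}

\subsection{Ancestry of particles}

Start from a single herd $A$, and give each particle a non-empty
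\textbf{label} $J\subseteq A$, as follows. Initially the particle at $x$ has
label $\{x\}$. At an arrow from $x$ to $y$, the label at $y$ becomes the union
of the labels at $x$ and $y$, where vacant vertices have label $\varnothing$.
A death erases the label, and splits do not change labels. Let $X^J_t$ be the
number of particles with label $J$ at time~$t$. Sums over $J$ always run over
the non-empty subsets of~$A$.

\begin{lemma}\label{lem_labels}
For every herd $A'\subseteq A$ we have
$\E_{A'}[X_t]=\sum_{J:\,J\cap A'\ne\varnothing}\E_A[X_t^J]$.
\end{lemma}

\begin{proof}
Call a particle marked if its label meets $A'$. A vertex becomes marked
exactly when it receives an arrow from a marked neighbor, and stops being
marked exactly at a death. A split of a herd at $e$ splits its marked part
at~$e$. So the marked parts of the herds form a herds process started
from~$A'$.
\end{proof}

In particular, $\E_A[X_t]\le\sum_{x\in A}\E_{\{x\}}[X_t]=|A|\,\E[X_t]$.

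\begin{lemma}\label{lem_isolate}
Let $\rho=\rho(\lambda,\vv):=\ee^{-1-2d\lambda}(1-\ee^{-\vv})^d$. Given the
history up to time $t$, each particle present at time $t$ has probability at
least $\rho$ of being alive and alone in its herd at time $t+1$, with its
label unchanged.
\end{lemma}

\begin{proof}
Let $x$ be the position of the particle, and follow the herd containing it.
With probability $\rho$, during $(t,t+1]$ there is no death at $x$, no arrow
from or to $x$, and a split at each of the $d$ edges at~$x$. After the split
at $\{x,y\}$ the herd has no particle on the side of $y$, and it could only
acquire one through an arrow from $x$ to~$y$.
\end{proof}

\begin{corollary}\label{cor_bounded}
If $\vv>0$ and the process dies out, then $\E[X_t]\le1/\rho$ for all~$t$.
\end{corollary}

\begin{proof}
The number of one-particle herds at time $t+1$ has mean at least
$\rho\,\E[X_t]$. Observed at multiples of $t+1$, the process contains a
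Galton--Watson process with this offspring distribution. It dies out, so its
mean is at most~$1$.
\end{proof}

\section{Analysis of the herds process through a weight function}
\label{s_weight}

\subsection{Definition and properties of the weight}

For a function $f$ on finite subsets of $\T^d$ with $f(\varnothing)=0$, put
$\Delta_ef(A):=f(A_{e,1})+f(A_{e,2})-f(A)$, which vanishes unless $e$ is
active, and
\begin{gather*}
\mathsf Df(A):=\sum_{x\in A}\big(f(A\setminus\{x\})-f(A)\big),\qquad
\mathsf Bf(A):=\sum_{x\in A}\sum_{y\sim x}\big(f(A\cup\{y\})-f(A)\big),\\
\mathsf Sf(A):=\sum_e\Delta_ef(A),\qquad
L_{\lambda,\vv}:=\mathsf D+\lambda\mathsf B+\vv\mathsf S .
\end{gather*}
The generator of the herds process maps the function
$\Xi\mapsto\sum_{A\in\Xi}f(A)$ to
$\Xi\mapsto\sum_{A\in\Xi}L_{\lambda,\vv}f(A)$.

\begin{definition}
Let $\vv>0$ and $\alpha\in(0,1]$, and let $\mu$ be such that the herds process
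with parameters $(\mu,\vv)$ dies out. The \textbf{weight} associated with
$(\mu,\vv,\alpha)$ is given by $h(\varnothing):=0$ and
\[
h(A):=\frac1Z\int_0^\infty\ee^{-\alpha t}\,\E_A[X_t]\,\mathrm dt,
\qquad Z:=\int_0^\infty\ee^{-\alpha t}\,\E[X_t]\,\mathrm dt,
\]
where the expectations are taken with parameters $(\mu,\vv)$.
\end{definition}

The integrals are finite by Corollary~\ref{cor_bounded}, and $h(\{x\})=1$ for
every~$x$. Note that $\mu\le1$ by~\eqref{eq_apriori}.

\begin{proposition}\label{prop_h}
For every herd $A$, the weight has the following properties.
\begin{itemize}
\item[(a)] $L_{\mu,\vv}h(A)=\alpha h(A)-|A|/Z$.
\item[(b)] $\kappa(\vv)\le h(A)-h(A\setminus\{x\})\le1$ for all $x\in A$.
In particular, $h$ is increasing and $\kappa(\vv)|A|\le h(A)\le|A|$.
\item[(c)] $\Delta_eh(A)\ge0$ for all $e$. Moreover, if $F$ is any set of
edges and $A_1,\dots,A_k$ are the non-empty intersections of $A$ with the
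components of $\T^d\setminus F$, then
\[
\sum_{i=1}^kh(A_i)-h(A)\le\sum_{e\in F}\Delta_eh(A).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $q$ be the total jump rate from the single herd $A$. Conditioning on
the first jump, and using that the expected number of particles is additive
over the initial herds, we get
$(\alpha+q)h(A)=|A|/Z+\big(L_{\mu,\vv}h(A)+qh(A)\big)$.

For the other two parts, put
$w(J):=Z^{-1}\int_0^\infty\ee^{-\alpha t}\,\E_A[X^J_t]\,\mathrm dt\ge0$.
Lemma~\ref{lem_labels} gives
\begin{equation}\label{eq_cover}
h(A')=\sum_Jw(J)\,\ind\{J\cap A'\neq\varnothing\}
\qquad\text{for all }A'\subseteq A .
\end{equation}

(b) By~\eqref{eq_cover}, $h(A)-h(A\setminus\{x\})=w(\{x\})\le h(\{x\})=1$. If
the particle at $x$ is alone in its herd at time $1$ and has label $\{x\}$,
then all its later descendants have label $\{x\}$. Lemma~\ref{lem_isolate}
therefore gives $\E_A[X^{\{x\}}_{t+1}]\ge\rho(\mu,\vv)\,\E[X_t]$. Hence
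$w(\{x\})\ge\ee^{-\alpha}\rho(\mu,\vv)\ge\kappa(\vv)$.

(c) By~\eqref{eq_cover},
\begin{equation}\label{eq_delta}
\Delta_eh(A)=\sum_Jw(J)\,\ind\{e\text{ is active for }J\}\ge0
\end{equation}
and
\[
\sum_{i=1}^kh(A_i)-h(A)
=\sum_Jw(J)\,\big(|\{i:J\cap A_i\ne\varnothing\}|-1\big).
\]
If exactly $j$ edges of $F$ are active for $J$, then deleting $F$ cuts the
smallest subtree containing $J$ into $j+1$ pieces. So $J$ meets at most $j+1$
of the sets $A_i$. The claim follows by comparing the coefficients of $w(J)$.
\end{proof}

\begin{corollary}\label{cor_drift}
Let $\vv>0$, $\lambda<\bar\lambda(\vv)$ and
$0<c<\kappa(\vv)(\bar\lambda(\vv)-\lambda)$. Then $\mu$ and $\alpha$ can be
chosen so that $L_{\lambda,\vv}h\le-ch$.
\end{corollary}

\begin{proof}
By the definition of $\bar\lambda(\vv)$, there is a $\mu$ at which the process
dies out and for which $\alpha:=\kappa(\vv)(\mu-\lambda)-c$ is positive;
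clearly $\alpha\le1$. By~\eqref{eq_boundary} and Proposition~\ref{prop_h}(b),
$\mathsf Bh(A)\ge\kappa(\vv)|A|\ge\kappa(\vv)h(A)$. With
Proposition~\ref{prop_h}(a), this gives
\[
L_{\lambda,\vv}h=L_{\mu,\vv}h-(\mu-\lambda)\mathsf Bh
\le\alpha h-\kappa(\vv)(\mu-\lambda)h=-ch.\qedhere
\]
\end{proof}

This is all that the proof of Theorem~\ref{thm_tail} in Section~\ref{ss_sub}
requires.

\subsection{Strict monotonicity of the critical value}\label{ss_mono}

To vary $\vv$ instead of $\lambda$, we need a lower bound on $\mathsf Sh$.

\begin{lemma}\label{lem_split}
If $\mu\ge1/(2d)$, then the weight associated with $(\mu,\vv,\alpha)$
satisfies $\mathsf Sh\ge\gamma(\vv)\,\adj$, where
$\gamma(\vv):=1/(d(5+\vv))$.
\end{lemma}

We first deduce the theorem. The bound in the lemma is useless for herds with
no adjacent particles, and we compensate by subtracting a small multiple of
$\adj$ from the weight.

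\begin{proof}[Proof of Theorem~\ref{thm_mono}]
Fix $0\le\vv<\vv'$ and set
\[
\beta:=\min\Big\{\frac{\kappa(\vv')}2,\
\frac{(\vv'-\vv)\gamma(\vv')}{2+\vv}\Big\},\qquad \alpha:=\frac\beta{6d}.
\]
Take any $\mu\ge1/(2d)$ such that the process with parameters $(\mu,\vv')$
dies out. Let $h$ be the weight associated with $(\mu,\vv',\alpha)$, and put
$\lambda:=\mu+\alpha/d$. Proposition~\ref{prop_h}(b) gives
$\mathsf Bh(A)\le d|A|$, so by Proposition~\ref{prop_h}(a) and
Lemma~\ref{lem_split},
\begin{align*}
L_{\lambda,\vv}h(A)
&=L_{\mu,\vv'}h(A)+\tfrac\alpha d\,\mathsf Bh(A)-(\vv'-\vv)\,\mathsf Sh(A)\\
&\le2\alpha|A|-\beta(2+\vv)\,\adj(A).
\end{align*}
Next, $\mathsf D\adj=-2\adj$ and $\mathsf S\adj=-\adj$, while
$\mathsf B\adj(A)\ge|A|$ by~\eqref{eq_boundary}. As $\beta\lambda\ge3\alpha$,
\[
\beta L_{\lambda,\vv}\adj(A)\ge3\alpha|A|-\beta(2+\vv)\,\adj(A).
\]
The function $f:=h-\beta\adj$ therefore satisfies
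\[
\tfrac12\kappa(\vv')|A|\le f(A)\le|A|
\qquad\text{and}\qquad
L_{\lambda,\vv}f(A)\le-\alpha|A|\le-\alpha f(A).
\]
Under the parameters $(\lambda,\vv)$, the process
$\ee^{\alpha t}\sum_{A\in\Xi_t}f(A)$ is thus a non-negative local
supermartingale, hence a supermartingale. So
$\frac12\kappa(\vv')\E[X_t]\le\ee^{-\alpha t}$ and the process dies out. This
shows that $\bar\lambda(\vv)\ge\mu+\alpha/d$. Since $\alpha$ does not depend
on $\mu$, and $\mu$ can be taken arbitrarily close to
$\bar\lambda(\vv')\ge1/d$, we obtain
$\bar\lambda(\vv)\ge\bar\lambda(\vv')+\alpha/d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_split}]
For neighbors $x,y$, put $g:=2-h(\{x,y\})$, which does not depend on the pair.
If $e=\{x,y\}\subseteq A$, then~\eqref{eq_delta} and~\eqref{eq_cover} give
\[
\Delta_eh(A)\ge\sum_{J\supseteq\{x,y\}}w(J)
=h(\{x\})+h(\{y\})-h(\{x,y\})=g .
\]
Hence $\mathsf Sh\ge g\,\adj$, and it remains to bound $g$. For a neighbor
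$z\ne y$ of $x$, formula~\eqref{eq_cover} with $A=\{x,y,z\}$ shows that
$h(\{x,y,z\})-h(\{x,y\})\le h(\{x,z\})-h(\{x\})=1-g$. So
Proposition~\ref{prop_h}(a), applied to $\{x\}$ and to $\{x,y\}$, yields
\begin{align*}
\alpha-1/Z&=-1+d\mu(1-g),\\
\alpha(2-g)-2/Z&\le-2(1-g)+2(d-1)\mu(1-g)+\vv g .
\end{align*}
Subtracting twice the first line from the second gives
$2\mu\le(\alpha+2+2\mu+\vv)g\le(5+\vv)g$.
\end{proof}

\section{Extinction time on the switching graph}\label{s_graph}

The bounds $0<\bar\lambda(\vv)<\bar\lambda(0)=\lambda_c(\T^d)$ in
Theorem~\ref{thm_main} follow from~\eqref{eq_apriori} and
Theorem~\ref{thm_mono}. Part~(ii) follows from Theorem~\ref{thm_tail}, with
any $C>1/(\kappa(\vv)(\bar\lambda(\vv)-\lambda))$. It remains to prove
Theorem~\ref{thm_tail} and part~(i).

\subsection{Subcritical phase: proof of Theorem~\ref{thm_tail}}\label{ss_sub}

Regard each edge of $\T^d$ as a pair of half-edges. A \textbf{covering} of a
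graph $G$ is a map $p$ from the vertices and half-edges of $\T^d$ to those of
$G$ such that
\begin{itemize}
\item[(C1)] the half-edges at each vertex $x$ are mapped bijectively to the
half-edges at $p(x)$;
\item[(C2)] each edge is mapped onto an edge of $G$.
\end{itemize}
We do not require $p$ to be surjective.

Coverings have the following \textbf{extension property}. Let $U$ be a subtree
of $\T^d$. Suppose that $p$ is defined on the vertices of $U$ and all their
half-edges, and satisfies (C1) at the vertices of $U$ and (C2) on the edges
of~$U$. Then $p$ extends to a covering. Indeed, proceed outwards from $U$. If
$\{a,b\}$ is an edge with $p(a)$ defined and $p(b)$ not, let $p(b)$ be the
partner of $p(a)$ in~$G$. Send the vertex of $b$ to the vertex of $p(b)$, and
match up the other $d-1$ half-edges of these two vertices arbitrarily.

Fix $0<c<\kappa(\vv)(\bar\lambda(\vv)-\lambda)$, and let $h$ be the weight
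given by Corollary~\ref{cor_drift}.

\begin{definition}
Let $G$ be a graph and $\xi$ a set of vertices. A \textbf{lift} of $(G,\xi)$
is a finite family of pairs $(A_i,p_i)$, where $A_i$ is a herd and $p_i$ is a
covering of $G$, such that $\xi\subseteq\bigcup_ip_i(A_i)$. Its \textbf{cost}
is $\sum_ih(A_i)$. We let $H(G,\xi)$ be the infimum of the costs of all lifts.
\end{definition}

Each vertex of $\xi$ can be lifted to a one-particle herd, and every herd has
weight at least~$1$. Hence
\begin{equation}\label{eq_H}
\ind\{\xi\ne\varnothing\}\le H(G,\xi)\le|\xi| .
\end{equation}
Let $\mathcal L$ be the generator of the finite Markov chain $(G_t,\xi_t)$.

\begin{proposition}\label{prop_H}
We have $\mathcal LH\le-cH$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
By~\eqref{eq_H} and Proposition~\ref{prop_H},
\[
\P(\tau>t)\le\E[H(G_t,\xi_t)]\le\ee^{-ct}H(G_0,\xi_0)\le n\ee^{-ct}.
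\]
Now let $c$ increase to $\kappa(\vv)(\bar\lambda(\vv)-\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_H}]
Fix $(G,\xi)$ and $\varepsilon>0$, and take a lift $(A_i,p_i)_i$ of cost at
most $H(G,\xi)+\varepsilon$. Since $h$ is increasing, we may discard surplus
particles and assume that the maps $p_i$ put the particles in bijection
with~$\xi$. For each event that can occur in the state $(G,\xi)$, we build a
lift of the resulting state and record the change in cost.

\emph{Recovery of a vertex of $\xi$.} Remove the corresponding particle.
Summed against their rates, the changes in cost give $\sum_i\mathsf Dh(A_i)$.

\emph{Transmission along a half-edge at a vertex of $\xi$.} Let $x\in A_i$ be
the corresponding particle. By~(C1), the half-edge is the image of a unique
half-edge at $x$, which leads to some neighbor~$y$. By~(C2), the target of the
transmission is $p_i(y)$. Replace $A_i$ by $A_i\cup\{y\}$, whether or not the
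target was already infected. Summed against their rates, the changes in cost
give $\lambda\sum_i\mathsf Bh(A_i)$.

\emph{Switch of two edges $e_1,e_2$, producing the graph $G'$.} Let $F_i$ be
the set of edges of $\T^d$ that $p_i$ maps to $e_1$ or $e_2$. If $U$ is a
component of $\T^d\setminus F_i$, then $p_i$ maps the edges of $U$ to edges
of~$G'$. So the restriction of $p_i$ to $U$ extends to a covering $p_{i,U}$
of~$G'$. The pairs $(A_i\cap U,p_{i,U})$ with $A_i\cap U\neq\varnothing$ form
a lift of $(G',\xi)$. By Proposition~\ref{prop_h}(c), the cost increases by at
most
\[
\sum_i\sum_{e\in F_i}\Delta_eh(A_i).
\]
A given term $\Delta_eh(A_i)$ is non-negative, and it appears exactly when the
switch removes the edge $p_i(e)$. By~\eqref{eq_edge_rate}, this happens at
rate less than~$\vv$. Summed against their rates, the changes in cost
therefore give at most $\vv\sum_i\mathsf Sh(A_i)$.

In every case, the change in $H$ is at most the change in cost plus
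$\varepsilon$. If $q$ denotes the total rate of these events, then
Corollary~\ref{cor_drift} gives
\[
\mathcal LH(G,\xi)\le\sum_iL_{\lambda,\vv}h(A_i)+q\varepsilon
\le-c\sum_ih(A_i)+q\varepsilon\le-cH(G,\xi)+q\varepsilon .
\]
Since $q$ does not depend on the lift, we may let $\varepsilon\to0$.
\end{proof}

\begin{remark}
The only property of the graph dynamics used above is~\eqref{eq_edge_rate}.
Theorem~\ref{thm_tail} thus holds for any Markovian rule for re-pairing
half-edges that removes each edge at rate at most~$\vv$. The rule may move
many edges at once, and it may depend on the infection.
\end{remark}

\subsection{Supercritical phase: proof of Theorem~\ref{thm_main}(i)}
\label{ss_super}

Fix $\vv>0$ and $\lambda>\bar\lambda(\vv)$. We will show that $\varepsilon n$
infected vertices with unrevealed neighborhoods produce as many such vertices
after a fixed time, except with exponentially small probability.

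We first describe the herds process in a form that creates edges only when
they are used. A \textbf{colony} is a finite forest whose vertices are
occupied or vacant and carry $d$ half-edges each. Half-edges that belong to no
edge are called free. The colony starts as one occupied vertex. Occupied
vertices become vacant at rate~$1$, edges are deleted at rate~$\vv$, and each
half-edge at an occupied vertex fires at rate~$\lambda$. If the firing
half-edge belongs to an edge, the other end of that edge becomes occupied. If
it is free, it is joined to a new occupied vertex. Vertices are never removed.

Embed each component in its own copy of $\T^d$. The half-edges at a vertex
then correspond to its neighbors in $\T^d$, and the component contains all
active edges of its occupied set. So, up to automorphisms of $\T^d$, the
occupied sets of the components jump with the rates of the herds process.

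\begin{lemma}\label{lem_colony}
There are $T\ge4/\vv$ and an integer $K$ such that
$\E[Y\ind\{M\le K\}]\ge3$, where $M$ is the number of vertices of the colony
at time $T$, and $Y$ is the number of those that are occupied and isolated.
\end{lemma}

\begin{proof}
When $X_t=k$, the next $k$ changes of $X$ are all deaths with probability at
least $(1+d\lambda)^{-k}$. By L\'evy's zero--one law, $X_t\to\infty$ almost
surely on the event of survival. This event has positive probability, so
$\E[X_t]\to\infty$ by Fatou's lemma. A vertex occupied at time $T-1$ is
counted by $Y$ if, during $(T-1,T]$, it stays occupied, does not fire, and
loses all its edges. This has probability at least $\rho(\lambda,\vv)$. Hence
$\E[Y]\ge\rho\,\E[X_{T-1}]>3$ for large $T$. Now take $K$ large.
\end{proof}

On the finite graph, we maintain a set $\mathcal E_t$ of \textbf{known} edges
of $G_t$. It starts empty and changes in three ways.
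\begin{itemize}
\item[(K1)] When the transmission clock of a half-edge outside the known edges
rings, we may \textbf{query} this half-edge. Its edge then becomes known.
\item[(K2)] When two known edges are switched, the two new edges replace them
in $\mathcal E_t$.
\item[(K3)] When a known edge is switched with an unknown one, it is
\textbf{forgotten}, and the new edges are unknown. Each known edge is also
forgotten at an extra rate $\vv/N$, with no change to the graph.
\end{itemize}
Thus each known edge is forgotten at total rate
$(N-2|\mathcal E_t|+1)\vv/N$. Let $\mathcal F_t$ be generated by the history
up to time $t$ of the set of known edges, the recovery and transmission
clocks, and the independent auxiliary randomness used below. It does not
record why an edge was forgotten. Whether to query is always decided from this
information.

\begin{lemma}\label{lem_uniform}
Given $\mathcal F_t$, the graph $G_t$ is uniform among the graphs containing
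$\mathcal E_t$. A query returns a partner that is uniform among the other
half-edges outside the known edges.
\end{lemma}

\begin{proof}
We argue by induction over the changes of $\mathcal E_t$. Uniformity holds at
time~$0$. It persists between changes, because switches among unknown edges
have symmetric rates, and the rates of the events in (K1)--(K3) do not depend
on how the unknown half-edges are paired. A query reveals one pair of a
uniform matching and leaves the rest uniform, and (K2) does not affect the
unknown edges.

Suppose that $e=\{a,b\}$ is forgotten from the known set $\mathcal E$. We
claim that each graph $G'\supseteq\mathcal E\setminus\{e\}$ arises from
exactly one graph containing $\mathcal E$, by exactly one move of
rate~$\vv/N$. If $e\in G'$, this is the extra move in~(K3). Otherwise $G'$ has
edges $\{a,a'\}$ and $\{b,b'\}$, and the move is the switch producing them
from $e$ and $\{a',b'\}$. So $G'$ is uniform.
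\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(i)]
Take $T$ and $K$ from Lemma~\ref{lem_colony}. Let
$m:=\lfloor\varepsilon n\rfloor$, where $\varepsilon\le1/(12K)$ is chosen
below. Call the time $kT$ \textbf{good} if $|\mathcal E_{kT}|\le2Km$ and we
have designated, measurably with respect to $\mathcal F_{kT}$, a set of $m$
infected vertices that touch no known edge. These vertices are the
\textbf{seeds}. Time $0$ is good. We will show that, for some $c>0$ and all
large $n$, if $kT$ is good then $(k+1)T$ is good with conditional probability
at least $1-\ee^{-2cn}$. A union bound over $\lceil\ee^{cn}/T\rceil$ rounds
then completes the proof.

\emph{Construction of a round.} Start a colony at each seed. Each colony is at
first \textbf{embedded} in the graph. It may later be \textbf{released}, after
which it runs on independent clocks and has no relation to the graph.

An embedded colony uses the recovery and transmission clocks of its vertices.
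When one of its free half-edges fires, we query that half-edge, and the vertex
found serves as the new vertex. No other queries are made. An edge of the
colony is deleted when it is forgotten, and also when an auxiliary clock of
rate $(2|\mathcal E_t|-1)\vv/N$ rings. The total deletion rate is
therefore~$\vv$. Call a vertex \textbf{used} if it is a seed or has touched a
known edge earlier in the round. The following events are \textbf{accidents}.
\begin{itemize}
\item[(A1)] A query finds a used vertex. The querying colony receives an
abstract new vertex and is released. The embedded colony containing the vertex
found, if there is one, is released too.
\item[(A2)] Two known edges are switched. The embedded colonies containing
either of them are released, unchanged.
\item[(A3)] The auxiliary clock of an edge of an embedded colony rings. This
colony loses the edge and is released.
\end{itemize}
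A colony is also released on acquiring its $(K+1)$-th vertex.

These rules preserve three facts about the embedded colonies: they are
vertex-disjoint, the edges of each are exactly the known edges touching its
vertices, and their occupied vertices are infected. Moreover, every colony
always jumps with the rates prescribed before Lemma~\ref{lem_colony}, and no
two colonies jump simultaneously. Given $\mathcal F_{kT}$, the $m$ colonies
are thus independent copies of that process. Let $(Y_i,M_i)$ be the value of
$(Y,M)$ for the $i$-th colony.

\emph{Number of known edges.} Each colony makes at most $K$ queries, and only
queries increase $|\mathcal E_t|$. Throughout the round, then,
$|\mathcal E_t|\le3Km$, at most $6Km$ vertices are used, and
$N-2|\mathcal E_t|-1\ge N/2$. If $|\mathcal E_t|\le Km$ at some time in the
round, then $|\mathcal E_{(k+1)T}|\le2Km$. The same conclusion holds if at
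least $Km$ edges are forgotten. While $|\mathcal E_t|>Km$, edges are forgotten
at total rate at least $Km\vv/2\ge2Km/T$. So the conditional probability that
$|\mathcal E_{(k+1)T}|>2Km$ is at most $\P(\mathrm{Poisson}(2Km)<Km)$, which
is exponentially small in~$n$.

\emph{Number of seeds.} By Lemma~\ref{lem_uniform}, the rates of (A1), (A2)
and (A3) add up to at most
\[
\lambda dKm\cdot\frac{6Kmd}{N/2}+(3Km)^2\,\frac\vv N
+Km\cdot6Km\,\frac\vv N\le(12\lambda d+5\vv)K^2\varepsilon m .
\]
Choose $\varepsilon$ so small that this is at most $m/(4KT)$. The number of
accidents is then dominated by a Poisson variable with mean $m/(4K)$. Except
with probability exponentially small in $n$, there are at most $m/(2K)$
accidents, and they release at most $m/K$ colonies.

The variables $Y_i\ind\{M_i\le K\}$ are independent, take values in $[0,K]$,
and have mean at least~$3$. By Hoeffding's inequality their sum is at least
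$2m$, again except with exponentially small probability. The colonies released
by accidents contribute at most $K\cdot m/K=m$ to this sum, and every other
colony with $M_i\le K$ is still embedded at time $(k+1)T$. The embedded
colonies therefore contain at least $m$ occupied isolated vertices. These are
distinct, infected, and touch no known edge, so $m$ of them can serve as the
new seeds.
\end{proof}

\end{document}
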